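\documentclass{article}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\AT}{AT}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\vol}{vol}

\title{The Alon--Tarsi number of sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k\geq 2$ be a fixed integer, and let $c_k$ be the $k$-orientability threshold of the random graph $G(n,c/n)$. We prove that for $c_{k-1}<c<c_k$ the Alon--Tarsi number satisfies
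\[
\bP\big(\AT(G(n,c/n))=k+1\big)=1-o(1).
\]
For a random $d$-regular graph $G_{n,d}$ of fixed odd degree $d\geq3$, we prove that
\[
\bP\big(\AT(G_{n,d})=(d+3)/2\big)=1-o(1).
\]
Thus these graphs attain the lower bound given by their densest subgraph, as bipartite graphs do. For even $d$ we determine $\AT(G_{n,d})$ to within one. All of this follows from a theorem on general degree sequences, which holds modulo every prime. The proof uses an interpolation in a truncated polynomial ring, spatial coupling, and an algebraic absorber.
\end{abstract}

\section{Introduction}

The central object of the algebraic approach to graph colouring is the graph polynomial
\[
f_G=\prod_{uv\in E(G),\ u<v}(x_u-x_v).
\]
The Alon--Tarsi number $\AT(G)$ is the least integer $k+1$ such that $f_G$ has a nonzero coefficient at a monomial with all exponents at most $k$. Alon and Tarsi \cite{AT} proved that it bounds the list chromatic number, and Schauz \cite{Sch} extended this to online list colouring.

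The terms in the expansion of $f_G$ correspond to orientations of $G$, and the exponents are the outdegrees. Hence
\begin{equation}\label{e:lower}
\AT(G)\geq\lceil\varrho(G)\rceil+1,\qquad \varrho(G)=\max_{\emptyset\neq S\subset V(G)}\frac{|E(G[S])|}{|S|}.
\end{equation}
For bipartite graphs no cancellation occurs, and \eqref{e:lower} is an equality \cite{AT}. In general each coefficient is a signed sum, and it is hard to decide whether it vanishes. An acyclic orientation gives a coefficient $\pm1$, so $k$-degenerate graphs have $\AT(G)\leq k+1$. Hladk\'y, Kr\'al' and Schauz \cite{HKS} proved the analogue of Brooks' theorem, and Zhu \cite{Zhu} proved $\AT(G)\leq5$ for planar graphs. Bradshaw, Chen, Ma, Mohar and Wu \cite[Question 6.2]{BCMMW} asked whether every graph of maximum degree $\Delta$ has Alon--Tarsi number at most $\Delta/2+O(1)$ once a suitable matching is deleted.

For sparse random graphs the right side of \eqref{e:lower} is well understood. The threshold $c_k$ for $G(n,c/n)$ to have an orientation with outdegrees at most $k$ was found by Cain, Sanders and Wormald \cite{CSW} and by Fernholz and Ramachandran \cite{FR}. Anantharam and Salez \cite{AS} computed the limit of $\varrho(G)$ for general degree sequences. Much less is known about the left side. To our knowledge, the upper bounds in the literature are those given by the core thresholds of Pittel, Spencer and Wormald \cite{PSW} and by \cite{HKS}. For large degrees they exceed \eqref{e:lower} by a factor close to two. Whether \eqref{e:lower} is attained by random $4$-regular graphs is asked in \cite[Problem 2.1]{Open}.

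In this paper we prove that sparse random graphs attain \eqref{e:lower}, provided that the degree distribution does not lie exactly at an orientability threshold. This gives the sharp thresholds for the Alon--Tarsi number of $G(n,c/n)$, and its value for random regular graphs of every odd degree. Regular graphs of even degree lie exactly at a threshold. For them we leave two possible values, and we do not settle the $4$-regular problem; see Remark \ref{r:even}.

We do not estimate any coefficient of $f_G$. We regard $f_G$ as an element of the ring $\bF_p[x_1,\dots,x_n]/(x_1^{k+1},\dots,x_n^{k+1})$ and ask which new edges annihilate it. The edge $uv$ does so exactly when $x_uf_G=x_vf_G$, which is an equivalence relation on the vertices. Consequently, an edge inside a group of vertices is on average at least as harmful as an edge between two groups. This allows us to replace the random graph by one arranged along a line, and that graph turns out to be $k$-degenerate. The comparison needs a reservoir of edges that can be put back without harm. We obtain it from a polynomial identity, which shows that a small tree absorbs an arbitrary edge.

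Several ingredients come from earlier work. The interpolation method is due to Guerra and Toninelli \cite{GT}, and was made combinatorial by Bayati, Gamarnik and Tetali \cite{BGT}. We follow the scheme of Salez \cite{Sal} for prescribed degrees. That scheme loses $o(n)$ edges. To avoid this loss we average over the size of a small perturbation, as in the pinning lemma \cite{Mon,CKPZ}. The arrangement along a line is the spatial coupling of coding theory \cite{KRU}. Walzer \cite{Wal} showed that it raises the peeling threshold to the orientability threshold, and our proof of the corresponding step adapts the potential argument of Yedla, Jian, Nguyen and Pfister \cite{YJNP}. Interpolation was combined with spatial coupling by Giurgiu, Macris and Urbanke \cite{GMU} for codes, and by Achlioptas, Hassani, Macris and Urbanke \cite{AHMU} for satisfiability.

\subsection{Main results}

For each $n$, let $d_1,\dots,d_n$ be nonnegative integers with even sum. We assume that, for a random variable $D$ with $\bP(D\geq3)>0$ and a constant $\theta>0$,
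\begin{equation}\label{e:deg}
\frac1n|\{v:d_v=j\}|\to\bP(D=j)\quad\text{for all }j,\qquad \sup_n\frac1n\sum_{v=1}^ne^{\theta d_v}<\infty.
\end{equation}
We write $\bar d=\bE D$ and define
\[
\Phi_k(y)=\bE\big(\Bin(D,y)-k\big)^+-\frac{\bar d}{2}y^2,\qquad 0\leq y\leq1.
\]
For a prime $p$, let $\AT_p(G)$ be defined like $\AT(G)$, with the coefficients reduced modulo $p$. Then $\AT(G)\leq\AT_p(G)$. An event holds with high probability if its probability tends to one as $n\to\infty$.

\begin{theorem}\label{t:main}
Fix an integer $k\geq2$ and a prime $p$. Let $G$ be a uniformly random simple graph whose degrees satisfy \eqref{e:deg}. If $\Phi_k(y)<0$ for all $0<y\leq1$, then with high probability
\[
\AT_p(G)\leq k+1.
\]
\end{theorem}

The hypothesis is sharp, by Theorems 2 and 3 of \cite{AS}. These say that $\varrho(G)$ converges in probability to $\sup\{t:\Psi(t)>0\}$, where $\Psi$ is the continuous function
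\[
\Psi(t)=\max\Big\{\frac{\bar d}2\,\bP(\xi_1+\xi_2>1)-t\,\bP(\xi_1+\dots+\xi_D>t)\Big\}.
\]
The maximum is over i.i.d.\ variables $\xi_i\in[0,1]$ with the same law as $\min\{1,(1-t+\xi_1+\dots+\xi_{\hat D})^+\}$, where $\bP(\hat D=j-1)=j\bP(D=j)/\bar d$. Suppose that $k\geq1$ and that $\Phi_k$ takes a positive value. Since $\Phi_k'(y)=\bar d\,(\bP(\Bin(\hat D,y)\geq k)-y)$, a maximizer $y$ satisfies $y=\bP(\Bin(\hat D,y)\geq k)$. Bernoulli variables with mean $y$ are then allowed at $t=k$, and they give the value $\Phi_k(y)>0$. Together with \eqref{e:lower}, this shows that
\begin{equation}\label{e:converse}
\max_{0\leq y\leq 1}\Phi_k(y)>0\quad\Longrightarrow\quad \AT(G)\geq k+2\ \text{ with high probability}.
\end{equation}

Given its degrees, $G(n,c/n)$ is uniform, and with high probability the degrees satisfy \eqref{e:deg} with $D=\Po(c)$. In this case $\Phi_k(y)=\bE(\Po(\lambda)-k)^+-\lambda^2/(2c)$ with $\lambda=cy$, and this expression is decreasing for $\lambda\geq c$. So Theorem \ref{t:main} applies for $c<c_k$, and \eqref{e:converse} applies for $c>c_k$, where
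\[
c_k=\inf_{\lambda>0}\frac{\lambda^2}{2\,\bE(\Po(\lambda)-k)^+}.
\]
These are the orientability thresholds: $c_1=1$, $c_2\approx3.588$, $c_3\approx5.755$, $c_4\approx7.843$.

\begin{theorem}\label{t:ER}
Fix an integer $k\geq2$ and a prime $p$, and let $c_{k-1}<c<c_k$. Then with high probability $G=G(n,c/n)$ satisfies
\[
\AT(G)=\AT_p(G)=\lceil\varrho(G)\rceil+1=k+1.
\]
\end{theorem}

For $j\leq2k$, split $j$ Bernoulli trials into at most $k$ blocks of size one or two, with $(j-k)^+$ blocks of size two. The number of successes is at most $k$ plus the number of blocks with two successes. Therefore
\begin{equation}\label{e:blocks}
\bE\big(\Bin(j,y)-k\big)^+\leq(j-k)^+y^2,\qquad j\leq 2k.
\end{equation}
For $0<j<2k$ we have $(j-k)^+<j/2$. Taking $D=d$ and $k=\lfloor d/2\rfloor+1$ gives the following.

\begin{theorem}\label{t:reg}
Fix an integer $d\geq3$ and a prime $p$. With high probability a uniformly random $d$-regular graph $G$ satisfies
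\[
\lceil d/2\rceil+1\leq\AT(G)\leq\AT_p(G)\leq\lfloor d/2\rfloor+2.
\]
In particular, $\AT(G)=(d+3)/2$ when $d$ is odd.
\end{theorem}

\begin{remark}\label{r:even}
By \eqref{e:blocks}, Theorem \ref{t:main} applies whenever $D\leq2k$ and $\bP(0<D<2k)>0$. For example, a random graph with degrees $3$ and $4$ has Alon--Tarsi number $3$ with high probability, however small the fixed positive proportion of vertices of degree $3$. For $2k$-regular graphs we have $\Phi_k(1)=0$, and only one monomial can give the value $k+1$. Our argument uses a linear amount of spare capacity and does not reach that monomial.
\end{remark}

\begin{remark}
For $p=2$, Theorem \ref{t:main} gives a monomial whose coefficient is odd in every product $\prod_{e=uv}(a_ex_u+b_ex_v)$ with odd integers $a_e,b_e$. By the Combinatorial Nullstellensatz \cite{Alon}, the following then holds for all such $a_e,b_e$ and all complex $r_e$ at once. From any lists of $k+1$ complex numbers one can choose values $x_v$ with $a_ex_u+b_ex_v\neq r_e$ on every edge.
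\end{remark}

\section{Truncated Polynomial Interpretation}

In this section we restate the bound $\AT_p(G)\leq k+1$ as the nonvanishing of an element of a finite ring, and prove the deterministic facts that we need. Graphs may have multiple edges, which give repeated factors of $f_G$. Loops are ignored, both in $f_G$ and in the degrees of this section.

Given \emph{capacities} $\kappa:V(G)\to\{0,1,\dots,k\}$, we set
\[
\cA_\kappa=\bF_p[x_v:v\in V(G)]\big/\big(x_v^{\kappa(v)+1}:v\in V(G)\big).
\]
We call $(G,\kappa)$ \emph{admissible} if $f_G\neq0$ in $\cA_\kappa$. Thus $\AT_p(G)\leq k+1$ means that $(G,k)$ is admissible, where $k$ denotes the constant capacity. Admissibility is preserved when edges are deleted or capacities are raised. Comparing monomials shows that for $\kappa'\leq\kappa$,
\begin{equation}\label{e:lowercap}
(G,\kappa')\text{ is admissible}\iff f_G\prod_vx_v^{\kappa(v)-\kappa'(v)}\neq0\ \text{ in }\cA_\kappa.
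\end{equation}

\begin{proposition}\label{p:basic}
\begin{enumerate}
\item If every nonempty $S\subset V(G)$ contains a vertex $v$ of degree at most $\kappa(v)$ in $G[S]$, then $(G,\kappa)$ is admissible.
\item Let $(G,\kappa)$ be admissible, and write $u\sim v$ if $x_uf_G=x_vf_G$ in $\cA_\kappa$. This is an equivalence relation. Adding an edge between distinct vertices $u,v$ destroys admissibility if and only if $u\sim v$.
\item If moreover $u\sim v$, $u\neq v$ and $\kappa(u)=\kappa(v)=k$, then lowering $\kappa(u)$ to $0$ and $\kappa(v)$ to $k-1$ destroys admissibility.
\end{enumerate}
\end{proposition}

\begin{proof}
For the first claim, order the vertices so that each $v$ has at most $\kappa(v)$ edges to later vertices. The lexicographically leading monomial of $f_G$ has these numbers as its exponents, and its coefficient is $\pm1$. The second claim is immediate. The third follows from \eqref{e:lowercap}, because $x_u^kx_vf_G=x_u^{k+1}f_G=0$.
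\end{proof}

Fix $t\geq2$. An \emph{absorber} is a subgraph of $G$ which is a complete $t$-ary rooted tree of depth three, and all of whose vertices have degree $t+1$ in $G$. Its root lies on exactly one edge outside the tree, and its vertices of depth one and two lie on none.

\begin{proposition}\label{p:absorb}
Let $k\geq2$, and let $T_1,\dots,T_m$ be vertex-disjoint absorbers in $G$. Let $G'$ be obtained by deleting their vertices of depth zero and one. Let $\kappa_0$ be $k-1$ at their vertices of depth two, and $k$ at all other vertices of $G'$. If $(G',\kappa_0)$ is admissible, then so is $(G,k)$.
\end{proposition}

\begin{proof}
We work in $\cA_k$. Let $\mu_i$ be the product of $x_v^k$ over the vertices $v$ of depth one in $T_i$. Let $G_i$ be $G$ with the roots of $T_{i+1},\dots,T_m$ deleted. We show by induction that
\begin{equation}\label{e:induct}
f_{G_i}\,\mu_{i+1}\cdots\mu_m\neq0,\qquad 0\leq i\leq m.
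\end{equation}
The case $i=m$ is the proposition. For $i=0$, the identity $x_v^k(x_v-x_w)=-x_v^kx_w$ shows that the product equals
\[
\pm\mu_1\cdots\mu_m\,f_{G'}\prod_{w\text{ of depth two}}x_w.
\]
This is nonzero by \eqref{e:lowercap}, since the variables of the $\mu_i$ do not occur in the other factors.

Now let $i\geq1$, and put $g=f_{G_{i-1}}\mu_{i+1}\cdots\mu_m$ and $\mu=\mu_i$, so that $\mu g\neq0$. Let $o$ be the root of $T_i$, let $z_1,\dots,z_t$ be the variables of its children, and put $Z=z_1\cdots z_t$. The variable $x_o$ does not occur in $g$. Let $u$ be the remaining neighbour of $o$.

If $u\notin G_{i-1}$, then the coefficient of $x_o^0$ in \eqref{e:induct} is $\pm Zg$, which is nonzero because $Z$ divides $\mu$. If $u\in G_{i-1}$, then the coefficient of $x_o^1$ is
\[
\pm(x_uE+Z)g,\qquad E=\sum_{l=1}^tZ/z_l.
\]
Read indices cyclically and define
\[
q=\frac\mu Z-\sum_{l=1}^tq_l,\qquad q_l=\frac{\mu z_{l+1}}{Zz_l}.
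\]
The $q_l$ are monomials, since $k\geq2$. As $z_{l+1}^k$ divides $q_l$, we have $q_lZ=0$ and $q_lE=q_lZ/z_{l+1}=\mu/z_l$. Also $(\mu/Z)E=\sum_l\mu/z_l$. Hence $qE=0$ and $qZ=\mu$, and
\[
q\,(x_uE+Z)\,g=\mu g\neq0.
\]
This proves \eqref{e:induct}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

We use the configuration model \cite{Bol}: vertex $v$ receives $d_v$ half-edges, and all half-edges are paired uniformly at random. Under \eqref{e:deg} the result is simple with probability bounded away from zero \cite{Jan}, and it is then uniform. It therefore suffices to show that the resulting multigraph $G$ is admissible with high probability, for the constant capacity $k$.

In Section \ref{s:red} we set aside a small proportion of the edges to form absorbers, and distribute the remaining half-edges into groups along a line. In Section \ref{s:int} we compare the uniform pairing with a pairing inside the groups. In Section \ref{s:peel} we show that the latter is admissible. The theorem is obtained by putting together Propositions \ref{p:forest}, \ref{p:int} and \ref{p:peel}.

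The letter $C$ denotes constants independent of $n$, which may change from line to line. We will use one counting bound twice. A uniform maximal matching of $N$ points contains $r$ prescribed disjoint pairs with probability at most $(2e/N)^r$. Suppose more generally that a random partial pairing contains any $r$ prescribed pairs with probability at most $(\sigma/n)^r$. Then for every $\vartheta>0$, a given set of $m$ half-edges contains $r$ pairs with probability at most
\begin{equation}\label{e:count}
\frac{m^{2r}}{r!}\Big(\frac\sigma n\Big)^r\leq e^{\vartheta m}\Big(\frac{4e\sigma r}{\vartheta^2n}\Big)^r.
\end{equation}
Here we used $m^{2r}\leq(2r/\vartheta)^{2r}e^{\vartheta m}$ and $r!\geq(r/e)^r$.

\subsection{Reduction to a forest with ports}\label{s:red}

Fix $t\geq2$ with $\bP(D=t+1)>0$, and a small $\varepsilon>0$. Let $F$ be the spanning subgraph of $G$ which keeps each pair independently with probability $\varepsilon$. Given $F$, the remaining half-edges are paired uniformly. For a set $S$ of vertices we write $\vol S=\sum_{v\in S}d_v$. Up to \eqref{e:phi}, the constants $C$ do not depend on $\varepsilon$.

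\begin{proposition}\label{p:forest}
For every sufficiently small $\varepsilon$ there is $\alpha>0$ such that the following hold with probability at least $1-C\sqrt\varepsilon-o(1)$.
\begin{enumerate}
\item $F$ is a forest.
\item The components $T$ of $F$ with at least two vertices satisfy $\sum_Te^{\theta\vol(T)/2}\leq\sqrt\varepsilon\,n$.
\item At least $\alpha n$ components of $F$ are absorbers.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply \eqref{e:count} with $\sigma=C\varepsilon$ and $\vartheta=\theta/2$. By \eqref{e:deg}, the sum of $e^{\theta\vol S}$ over the sets $S$ of $s$ vertices is at most $(Cn)^s/s!$. A cycle of length $s\geq1$ has $s$ edges on $s$ vertices. So $F$ has a cycle with probability at most
\[
\sum_{s\geq1}\frac{(Cn)^s}{s!}\Big(\frac{C\varepsilon s}n\Big)^s\leq C\varepsilon.
\]
A component with $s$ vertices has at least $s-1$ edges. So the sum in the second claim has expectation at most
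\[
\sum_{s\geq2}\frac{(Cn)^s}{s!}\Big(\frac{C\varepsilon s}n\Big)^{s-1}\leq C\varepsilon n,
\]
and Markov's inequality applies. Finally, a given vertex of degree $t+1$ is the root of an absorber component with probability tending to a positive constant. These events are asymptotically independent for two distinct vertices, since each is decided by exposing a bounded number of pairs. Chebyshev's inequality gives the third claim.
\end{proof}

Since $\varepsilon$ may be taken arbitrarily small, we can fix $\varepsilon$ and a sequence of forests $F$ with these three properties. It suffices to prove that, given $F$, the pair $(G,k)$ is admissible with high probability. For this purpose we may pass to subsequences freely.

Delete the vertices of depth zero and one from all absorber components of $F$. Call the remaining forest $F'$, and define $\kappa_0$ as in Proposition \ref{p:absorb}. The half-edges not used by $F$ are of two kinds. Those at the deleted roots are \emph{spare}, and those at vertices of $F'$ are \emph{ports}. There are at least $\alpha n$ spare half-edges, and every vertex carrying a port has $\kappa_0=k$. The graph $G'$ of Proposition \ref{p:absorb} consists of $F'$ and the pairs formed by two ports. We have to show that $(G',\kappa_0)$ is admissible with high probability.

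The components of $F'$ are called \emph{nodes}. The degree $\deg T$ of a node is its number of ports. Its \emph{level} is $k$ if it is a single vertex, and $2$ otherwise. By \eqref{e:deg} and Proposition \ref{p:forest},
\begin{equation}\label{e:tail}
\sum_Te^{\theta\deg(T)/2}\leq Cn.
\end{equation}
In particular all degrees are $O(\ln n)$. Along a subsequence, the number of nodes of degree $j$ and level $\ell$ is $(\nu_{j,\ell}+o(1))n$ for all $j,\ell$. We define
\[
d_*=\sum_{j,\ell}j\nu_{j,\ell},\qquad \phi(y)=\frac1{d_*}\sum_{j,\ell}j\nu_{j,\ell}\,\bP\big(\Bin(j-1,y)\geq\ell\big).
\]
The function $\phi$ is continuous and nondecreasing, and $d_*\geq\bar d-C\sqrt\varepsilon$.

Since $k\geq2$, the ratio $\Phi_k(y)/y^2$ tends to $-\bar d/2$ as $y\to0$. By the hypothesis of the theorem, there is thus $\gamma_0>0$ with $\Phi_k(y)\leq-\gamma_0y^2$ on $[0,1]$. For nodes with at least two vertices we use $\bE(\Bin(j,y)-2)^+\leq j^3y^2$ and the second claim of Proposition \ref{p:forest}. This gives
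\[
d_*\int_0^y\phi=\sum_{j,\ell}\nu_{j,\ell}\,\bE\big(\Bin(j,y)-\ell\big)^+\leq\Big(\frac{\bar d}2-\gamma_0+C\sqrt\varepsilon\Big)y^2.
\]
All levels are at least two. So, for small $\varepsilon$, there is $\gamma>0$ such that
\begin{equation}\label{e:phi}
\phi(y)\leq Cy^2,\qquad \frac{y^2}2-\int_0^y\phi\geq\gamma y^2,\qquad 0\leq y\leq1.
\end{equation}
From now on, constants may depend on all fixed parameters.

By the first bound in \eqref{e:phi}, the positive fixed points of $\phi$ are bounded away from zero. We fix an integer $W$ such that $\gamma y^2>1/W$ for each of them. We then fix an integer $L\geq W$ with $Wd_*/L\leq\alpha/2$, and put $M=L+W-1$.

Give each node an independent uniform \emph{position} $i\in\{1,\dots,L\}$. Send each of its ports independently to a uniformly chosen one of the \emph{groups} $H_i,\dots,H_{i+W-1}$. The group $H_g$ receives ports from $W_g\leq W$ positions, and we add to it
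\[
\big\lfloor(1-W_g/W)\,d_*n/L\big\rfloor
\]
spare half-edges. Each of these is from now on regarded as the only port of a new one-vertex node of $F'$, with capacity and level $k$. This adds vertices and edges to $G'$, so it can only make admissibility harder. The bound \eqref{e:tail} still holds, and at least $\alpha n/2$ half-edges remain spare. With high probability,
\begin{equation}\label{e:size}
|H_g|=(1+o(1))\,d_*n/L,\qquad 1\leq g\leq M.
\end{equation}

A \emph{plan} is a symmetric $M\times M$ matrix $\ba$ of nonnegative integers. It prescribes $a_{gh}$ pairs between $H_g$ and $H_h$, and leaves
\[
m_g(\ba)=|H_g|-2a_{gg}-\sum_{h\neq g}a_{gh}
\]
ports of $H_g$ unused. Given the groups and its own plan $\ba$, the partial pairing of the ports in $G'$ is uniform among those with plan $\ba$. The unused ports are those paired with spare half-edges. By \eqref{e:size} and Chebyshev's inequality, there is therefore $\beta>0$ such that with high probability
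\begin{equation}\label{e:pool}
m_g(\ba)\geq\beta n,\qquad 1\leq g\leq M.
\end{equation}

We also introduce a perturbation of the capacities. A \emph{batch} selects, in every group, $\lfloor n^{1/4}\rfloor$ \emph{heavy} ports and $\lfloor n^{9/10}\rfloor$ \emph{light} ports, uniformly among the unused ones. The selected ports count as used from then on. A vertex carrying a heavy port gets capacity $0$. A vertex carrying a light port and no heavy port gets capacity $k-1$. Both kinds of vertex are called \emph{marked}, and the other vertices keep the capacity $\kappa_0$.

Fix the groups. Let $Q(\ba,j)$ be the probability that $F'$, together with a uniform partial pairing with plan $\ba$ and with $j$ batches, is admissible. Put $J=\lceil\ln n\rceil$. The \emph{coupled graph} is obtained from $F'$ by applying $J$ batches and then pairing the remaining ports by a uniform maximal matching inside each group. Let $Q_*$ be the probability that it is admissible.

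Proposition \ref{p:int} below shows that $Q(\ba,0)\geq Q_*-o(1)$ whenever \eqref{e:pool} holds. Proposition \ref{p:peel} shows that $\bE Q_*\to1$, where the expectation is over the groups. Hence $(G',\kappa_0)$ is admissible with high probability, and Theorem \ref{t:main} follows from Proposition \ref{p:absorb}.

\subsection{Interpolation estimate}\label{s:int}

In this section we move the pairs into the groups, one at a time.

\begin{proposition}\label{p:int}
Fix $\beta>0$. Uniformly over all groups and all plans $\ba$ satisfying \eqref{e:pool},
\[
Q(\ba,0)\geq Q_*-o(1).
\]
\end{proposition}

\begin{proof}
Write $\be_{gh}$ for the plan with a single pair, between $H_g$ and $H_h$. Random pairs and batches may be added in any order without changing the resulting law. Indeed, in every order the law is invariant under permutations of the ports inside each group, and so it is uniform. In particular, $Q(\ba,j)$ is nonincreasing in $j$ and in the entries of $\ba$.

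We first prove a one-step bound. Let $\bb$ be a plan with $m_g(\bb)\geq\beta n/2$ for all $g$. We claim that for $g\neq h$ and $0\leq j<J$,
\begin{equation}\label{e:step}
\begin{split}
&\tfrac12\big(Q(\bb+\be_{gg},j)+Q(\bb+\be_{hh},j)\big)-Q(\bb+\be_{gh},j)\\
&\qquad\leq n^{-1.03}+\frac Cn\big(Q(\bb,j)-Q(\bb,j+1)\big).
\end{split}
\end{equation}
Condition on an outcome with plan $\bb$ and $j$ batches. If it is not admissible, it contributes zero to every probability in \eqref{e:step}. So we assume that it is admissible.

Let $N_g,N_h\geq\beta n/3$ be the numbers of unused ports in $H_g$ and $H_h$. Let $r_v$ and $s_v$ be the proportions of these ports carried by the vertex $v$. Restrict the relation $\sim$ of Proposition \ref{p:basic} to the vertices that carry an unused port. Let $K$ range over its classes with at least two elements, and let $S$ be their union. Write $r_K=\sum_{v\in K}r_v$ and $s_K=\sum_{v\in K}s_v$.

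Let $P_{gh}$ be the probability that one more random pair between $H_g$ and $H_h$ destroys admissibility. Loops are harmless, so Proposition \ref{p:basic} gives
\[
P_{gh}\leq\sum_Kr_Ks_K,\qquad P_{gg}=\frac{N_g}{N_g-1}\Big(\sum_Kr_K^2-\sum_{v\in S}r_v^2\Big),
\]
and likewise for $P_{hh}$. Since $r_Ks_K\leq(r_K^2+s_K^2)/2$, we obtain
\begin{equation}\label{e:diag}
P_{gh}-\frac{P_{gg}+P_{hh}}2\leq\frac12\sum_{v\in S}(r_v^2+s_v^2).
\end{equation}
By \eqref{e:tail}, the right side is always at most $C/n$. If $|S|\leq n^{0.96}$, it is at most $Cn^{-1.04}\ln^2n\leq n^{-1.03}$. To prove \eqref{e:step}, it remains to show that if $|S|>n^{0.96}$, then one more batch destroys admissibility with probability at least $1/2$.

In this case $S$ contains at least $|S|/3$ disjoint pairs of equivalent vertices. Only $O(n^{0.9}\ln n)$ vertices are marked. So there are $n^{0.95}$ disjoint pairs $u_i\sim v_i$ of unmarked vertices in $S$, and these vertices have capacity $k$. Choose an unused port at each of them. After discarding all but a proportion $M^{-2}$ of the pairs, we may assume that the ports chosen at the $u_i$ lie in one group, and that those chosen at the $v_i$ lie in one group.

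Draw the heavy ports of the new batch first. The number of chosen ports at the $u_i$ which become heavy is hypergeometric with mean at least $n^{0.2}/C$. With high probability it exceeds $n^{0.15}$. Consider the chosen ports at the corresponding $v_i$. Either one of them is heavy, or the light ports miss all of them with probability at most
\[
(1-n^{-0.1}/C)^{n^{0.15}}=o(1).
\]
So with high probability some $u_i$ gets capacity $0$ while $v_i$ gets capacity at most $k-1$. By Proposition \ref{p:basic}, this destroys admissibility. The bound \eqref{e:step} follows by averaging over the outcome.

Next we average over the number of batches. Put $\bar Q(\ba)=J^{-1}\sum_{j=0}^{J-1}Q(\ba,j)$. The last term of \eqref{e:step} telescopes, and we get
\begin{equation}\label{e:avg}
\bar Q(\bb+\be_{gh})\geq\tfrac12\big(\bar Q(\bb+\be_{gg})+\bar Q(\bb+\be_{hh})\big)-n^{-1.03}-\frac C{nJ}.
\end{equation}

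Start from $\ba$ and go through its off-diagonal pairs in a fixed order. Replace each $\be_{gh}$ by $\be_{gg}$ or $\be_{hh}$ according to a fair coin. There are at most $Cn$ steps. Each $m_g$ evolves as a martingale with increments bounded by one, and we stop if one of them falls below $\beta n/2$. By Doob's inequality this happens with probability $o(1)$. Otherwise the final plan $\ba'$ is diagonal. The pairing with plan $\ba'$ and $J$ batches can then be obtained from the coupled graph by deleting random pairs, so $\bar Q(\ba')\geq Q(\ba',J)\geq Q_*$. Summing \eqref{e:avg} over the steps gives
\[
Q(\ba,0)\geq\bar Q(\ba)\geq Q_*-o(1)-Cn^{-0.03}-\frac CJ,
\]
as required.
\end{proof}

\subsection{Peeling estimate}\label{s:peel}

In this section we show that the coupled graph satisfies the first condition of Proposition \ref{p:basic}.

\begin{proposition}\label{p:peel}
The coupled graph is admissible with high probability, where the probability is over the groups, the batches and the pairing.
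\end{proposition}

\begin{proof}
By \eqref{e:tail} and \eqref{e:size}, a given node $T$ carries two heavy ports with probability at most $C(\deg T)^2(Jn^{-3/4})^2$. Summing over the nodes, we see that with high probability none does, and we assume this.

Call a node \emph{heavy} if it carries a heavy port, and \emph{light} if it carries a light port but no heavy one. Reset the level of each heavy node to $0$ and that of each light node to $1$. Let $\Gamma$ be the multigraph on the nodes whose edges are the pairs of ports, with loops counted twice in the degrees. The \emph{core} is the largest set of nodes in which every node has degree greater than its level, in the induced subgraph of $\Gamma$. We show that an empty core implies admissibility, that the core has $o(n)$ nodes, and that a small core is empty.

\emph{From nodes to vertices.} Suppose that the coupled graph, with its capacities $\kappa$, is not admissible. By Proposition \ref{p:basic}, there is a nonempty set $S$ in which every vertex $v$ has degree greater than $\kappa(v)$. Let $T$ be a node meeting $S$, and let $R$ be a component of the forest $T[S]$.

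If $R=\{v\}$, then more than $\kappa(v)$ ports of $v$ are paired inside $S$. As $v$ carries ports, $\kappa(v)$ is at least the level of $T$.

Otherwise $R$ has two leaves $v,v'$, and at least $\kappa(v)+\kappa(v')$ of their ports are paired inside $S$. If $T$ is heavy, this sum is at least $1$, because only one vertex of $T$ has capacity $0$. If $T$ is light, it is at least $2$. If $T$ is neither, then both leaves have positive capacity and hence carry ports, so the sum is $2k>2$.

In every case, the number of ports of $T$ paired inside $S$ exceeds its level. Thus the nodes meeting $S$ lie in the core, and the core is nonempty.

\emph{The core has $o(n)$ nodes.} Explore $\Gamma$ to a fixed depth from a uniformly random node. By \eqref{e:tail} and the law of large numbers, with high probability the exploration finds a tree containing no heavy or light node, and this tree converges in law to the following branching process.

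A port in $H_g$ is paired with the port of one of the added one-vertex nodes with probability $1-W_g/W$. For each $i\in\{1,\dots,L\}$ with $g-W<i\leq g$, it is paired with a port of a node at position $i$ with probability $1/W$. That node has degree $j$ and level $\ell$ with probability $j\nu_{j,\ell}/d_*$. Its other ports lie in independent uniform groups among $H_i,\dots,H_{i+W-1}$.

Call every port \emph{$0$-strong}. Call a port \emph{$(\tau+1)$-strong} if at least $\ell$ other ports of its node are paired with $\tau$-strong ports, where $\ell$ is the level of the node. Both ports of every edge inside the core are $\tau$-strong for all $\tau$. Let $\xi_g^{(\tau)}$ be the probability, in the branching process, that the partner of a port in $H_g$ is $\tau$-strong. Then $\xi_g^{(0)}=1$ and
\begin{equation}\label{e:DE}
\xi_g^{(\tau+1)}=\frac1W\sum_{i=g-W+1}^g\mathbf 1(1\leq i\leq L)\,\phi\Big(\frac1W\sum_{h=i}^{i+W-1}\xi_h^{(\tau)}\Big).
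\end{equation}
For every fixed $\tau$, the expected size of the core is at most $(C\max_g\xi_g^{(\tau)}+o(1))n$. So it suffices to show that $\xi_g^{(\tau)}\to0$ for each $g$.

Run \eqref{e:DE} for all $g\in\mathbb Z$, starting from the constant $1$, with $\mathbf 1(i\geq1)$ in place of $\mathbf 1(1\leq i\leq L)$. The iterates dominate $\xi^{(\tau)}$. They are nondecreasing in $g$ and nonincreasing in $\tau$. Their limit $\zeta$ satisfies
\[
\zeta_g=\frac1W\sum_{i=g-W+1}^g\mathbf 1(i\geq1)\,\phi(\eta_i),\qquad \eta_i=\frac1W\sum_{g=i}^{i+W-1}\zeta_g.
\]
Both sequences increase from $0$ to a fixed point $y$ of $\phi$, and $0\leq\eta_i-\eta_{i-1}\leq1/W$. Exchanging the order of summation gives
\[
\sum_{i\geq1}\phi(\eta_i)(\eta_i-\eta_{i-1})=\sum_g\zeta_g(\zeta_g-\zeta_{g-1})\geq\frac{y^2}2.
\]
On the other hand, since $\phi$ is nondecreasing,
\[
\sum_{i\geq1}\phi(\eta_i)(\eta_i-\eta_{i-1})\leq\int_0^y\phi+\frac1W\sum_{i\geq1}\big(\phi(\eta_i)-\phi(\eta_{i-1})\big)\leq\int_0^y\phi+\frac1W.
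\]
By \eqref{e:phi} we get $\gamma y^2\leq1/W$, and our choice of $W$ forces $y=0$. Hence $\zeta=0$, and with high probability the core has $o(n)$ nodes.

\emph{A small core is empty.} Condition on the groups, satisfying \eqref{e:size}, and on the batches. Then \eqref{e:count} applies with $\sigma=C$, and we take $\vartheta=\theta/200$. By \eqref{e:tail}, every node has $e^{\vartheta\deg T}\leq Cn^{0.01}$. So the sum of $e^{\vartheta\deg T}$ is at most $n^{0.27}$ over the heavy nodes, at most $n^{0.92}$ over the light nodes, and at most $Cn$ over the others.

A core with $s_0$ heavy nodes, $s_1$ light nodes and $s_2$ other nodes spans at least $\rho=(s_0+2s_1+3s_2)/2$ edges. Let $s=s_0+s_1+s_2\leq\delta n$, where $\delta>0$ is a small constant. By \eqref{e:count} with $r=\lceil\rho\rceil\leq2s$, such a set exists with probability at most
\begin{align*}
\frac{n^{0.27s_0}\,n^{0.92s_1}\,(Cn)^{s_2}}{s_0!\,s_1!\,s_2!}\Big(\frac{Cs}n\Big)^\rho
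&\leq\big(Cn^{-0.23}\big)^{s_0}\big(Cn^{-0.08}\big)^{s_1}\big(C\sqrt{s/n}\big)^{s_2}\\
&\leq\Big(C\max\big\{n^{-0.08},\sqrt{s/n}\big\}\Big)^s.
\end{align*}
Here we used $s_0!\,s_1!\,s_2!\geq(s/3e)^s$. For each $s$ there are at most $(s+1)^2$ triples $(s_0,s_1,s_2)$. If $\delta$ is small enough, the sum over $1\leq s\leq\delta n$ is therefore $o(1)$.

So with high probability the core is empty, and the coupled graph is admissible.
\end{proof}

\end{document}
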